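\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sk}{\mathbb S}
\newcommand{\M}{\mathcal M_0}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathscr L_\epsilon}
\newcommand{\fL}{\mathfrak L}

\begin{document}

\title[Metastability with saddle connections]{Metastability and time scales for parabolic equations with drift in the presence of saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

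\begin{abstract}
Let $u_\e$ solve $\partial_tu_\e=b\cdot\nabla u_\e+\e\Delta u_\e$ in $\R^d$, where $b=-(\nabla U+\ell)$, $U$ is a Morse function and $\ell\cdot\nabla U=0$. Landim, Lee and Seo proved that on the first critical time scale $u_\e$ converges to a Markov semigroup on the local minima of $U$, provided that $\ell$ is divergence free and that the orbits leaving the relevant saddles end at local minima. We remove both hypotheses. One finite Markov chain approximates $u_\e$ uniformly over all times $t\ge(\log\e)^2$. Its rates are Eyring--Kramers rates multiplied by two bounded weights, which record how the diffusion and its adjoint descend from the saddle.

In the plane the weights always converge, so the limit theorem holds with neither hypothesis. In every dimension $d\ge3$ it fails, already for $\ell=0$ and a smooth $U$. For smooth non-resonant drifts, with real or complex spectrum, it holds along sequences on which finitely many phases $\varpi_j\log\e$ converge to a generic point. If the drift is also analytic, it holds in logarithmic average, and the limit is a mixture of semigroups.
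\end{abstract}

\maketitle

\section{Introduction}

This article studies, for small $\e>0$, the bounded solution of
\begin{equation}\label{pde}
\partial_tu_\e=\LL u_\e,\quad u_\e(0,\cdot)=u_0,\qquad \LL=-(\nabla U+\ell)\cdot\nabla+\e\Delta .
\end{equation}
Here $u_0$ is bounded and continuous, $U$ is a confining Morse function on $\R^d$, and
\begin{equation}\label{orth}
\ell\cdot\nabla U=0 .
\end{equation}
Let $\M$ be the set of local minima of $U$, and let $\mathcal D(m)$ be the basin of $m\in\M$ for the field $-(\nabla U+\ell)$. Landim, Lee and Seo \cite[Theorem 2.1]{LLS1} found a time scale $\theta^{(1)}_\e$ and a Markov semigroup $p_t$ on $\M$ such that
\begin{equation}\label{lim}
\lim_{\e\to0}u_\e(t\theta^{(1)}_\e,x)=\sum_{m'\in\M}p_t(m,m')\,u_0(m'),\qquad t>0,\ x\in\mathcal D(m).
\end{equation}
They make two further assumptions.
\begin{itemize}
\item[(G)] $\nabla\cdot\ell=0$, so that the Gibbs measure is invariant.
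\item[(H)] The two orbits leaving each lowest saddle of a shallowest well end at local minima.
\end{itemize}
They stress that (H) is essential to their analysis: when such an orbit runs into another saddle, they cannot identify the next well. We determine what becomes of \eqref{lim} without (G) and (H).

\subsection*{The first critical time scale}
Formula \eqref{lim} always holds up to an error $o(1)$ if the semigroup is allowed to depend on $\e$ through certain bounded weights (Corollary \ref{cor}). The existence of a true limit depends on the dimension.
\begin{itemize}
\item For $d=2$, \eqref{lim} holds without (G) and (H), under the regularity assumed in \cite{LLS1} (Theorem \ref{plane}).
\item For every $d\ge3$ there is a $C^\infty$ potential, with $\ell=0$, for which the limit in \eqref{lim} does not exist (Theorem \ref{counter}).
\item In any dimension, for smooth non-resonant drifts, the limit exists once finitely many phases $\varpi_j\log\e$ are given a generic limiting value. There are no phases when the spectrum is real (Theorem \ref{phase}).
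\end{itemize}

\subsection*{Multi-scale structure}
All later scales are treated together with the first. Theorem \ref{main} compares $u_\e$ with a single Markov chain, uniformly in time and locally uniformly in space. In particular it covers points on the boundaries of the basins.

\subsection*{Comments on the proof}
Following \cite{LMS,LLS1}, we study a resolvent equation. Instead of building test functions, we integrate it over a valley against an invariant density. The boundary term concentrates within distance $\sqrt\e$ of the saddles. On that scale the solution becomes a bounded harmonic function of an Ornstein--Uhlenbeck process, and these functions are explicit. The same classification, and the prefactor $R_\e$ of the invariant density, are used by Nectoux \cite{N} for a double well. A maximum principle then identifies the resolvent at every scale.

To study the weights, we show that a noisy passage near a hyperbolic point can be replaced by a deterministic one, with a Gaussian displacement at each end. The proof uses Shilnikov's boundary value problem \cite{Sh}.

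\subsection*{Background}
The exponential orders of the time scales go back to Freidlin and Wentzell \cite{FW}. Sharp transition times were obtained in \cite{BEGK} for $\ell=0$ and in \cite{LS} under (G). The sequel \cite{LLS2} of \cite{LLS1} describes all scales under (G) and a version of (H) for the higher saddles. Without (G), the correction to the Eyring--Kramers formula was predicted by Bouchet and Reygner \cite{BR}. It was proved in \cite{LMN} for the exit through a non-characteristic boundary, and in \cite{N} for potentials with three critical points, where no saddle connection can occur.

The exit from a hyperbolic point was studied by Kifer \cite{K}. Bakhtin \cite{B} treated chains of such points, assuming simple real eigenvalues, linearizability and non-degenerate connections. Almada Monter and Bakhtin \cite{AB} removed linearizability for smooth planar fields. Our planar argument follows the scaling exponents of these two papers. Their observation that a weakly contracting saddle produces a one-sided displacement much larger than the noise is one ingredient of our counterexample. Periodicity in $\log\e$ is known from Day's work on exit through an unstable cycle \cite{D}.

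\subsection*{Organization}
Section \ref{s2} contains the statements. Sections \ref{s3}--\ref{s5} prove Theorem \ref{main}. Section \ref{s6} treats the passage near a critical point, and Section \ref{s7} applies it to the weights. The counterexample is built in Section \ref{s8}.

\section{Model and Main Results}\label{s2}

Let $d\ge2$; for $d=1$, both (G) and (H) are automatic. Let $U\in C^3(\R^d)$ have a finite set $\mathcal C$ of critical points, all non-degenerate, with $n:=|\M|\ge2$ and $\min U=0$. We assume that, as $|x|\to\infty$,
\begin{equation}\label{growth}
U\to\infty,\qquad\liminf|\nabla U|>0,\qquad\limsup\Delta U/|\nabla U|^2<\infty .
\end{equation}
The growth conditions of \cite{LLS1} imply \eqref{growth}. The field $\ell\in C^2(\R^d,\R^d)$ is subject only to \eqref{orth}. For small $\e$ the diffusion $X$ generated by $\LL$ does not explode, since $\LL U$ is bounded above, and $u_\e(t,x)=\E_x[u_0(X_t)]$. We write $a_\e\prec b_\e$ when $a_\e/b_\e\to0$.

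\subsection*{Time scale and gates}
For distinct $m,m'\in\M$, let $\Theta(m,m')$ be the infimum of $\max U$ over the paths from $m$ to $m'$. Set
\[
d^{(1)}=\min_{m\ne m'}\{\Theta(m,m')-U(m)\},\qquad\theta^{(1)}_\e=e^{d^{(1)}/\e}.
\]
A \emph{valley of height $H$} is a connected component of $\{U<H\}$. Two distinct valleys of the same height are \emph{adjacent} if their closures meet, and a common point of the closures is a \emph{gate} of both.

We use two elementary facts about Morse functions (see \cite[Appendix A]{LLS1}). A gate is a critical point of index one, and its two descending sides lie in the two valleys. If $\Theta(m,m')=H$, the valleys of height $H$ containing $m$ and $m'$ are distinct and are joined by a chain of adjacent valleys. Let $\mathcal S(m,m')$ be the set, possibly empty, of common gates of these two valleys.

For a gate $\sigma$, let $-\mu_\sigma$ be the negative eigenvalue of $(\nabla^2U+D\ell)(\sigma)$. As in \cite{LLS1}, put
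\[
\nu(m)=\frac1{\sqrt{\det\nabla^2U(m)}},\qquad\omega(\sigma)=\frac{\mu_\sigma}{2\pi\sqrt{-\det\nabla^2U(\sigma)}} .
\]

\subsection*{Reduced model}
Let $H_1=\max_{\mathcal C}U$, fix any $H_0\ge nH_1+2$, and set $\Omega=\{U<H_0\}$. Let $X^*$ be the diffusion in $\overline\Omega$ with generator $\LL^*=-(\nabla U-\ell)\cdot\nabla+\e\Delta$ and normal reflection. Let $\Psi(x)$ be a point of $\M$ closest to $x$, chosen measurably, and let $\varrho=(\log\e)^2$. Define
\begin{equation}\label{weights}
h_\e(x,m)=\PP_x[\Psi(X_\varrho)=m],\qquad
h^*_\e(x,m)=\E_x\Big[e^{\int_0^\varrho(\nabla\cdot\ell)(X^*_s)\,ds};\ \Psi(X^*_\varrho)=m\Big].
\end{equation}
The values of these functions at the gates are called the \emph{weights}. They are bounded (Lemma \ref{hit}), and they depend only on the typical descent from the gate. Let $\fL_\e$ be the generator of the Markov chain on $\M$ with jump rates
\begin{equation}\label{rates}
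e^{-[\Theta(m,m')-U(m)]/\e}\,k_\e(m,m'),\qquad
k_\e(m,m')=\frac4{\nu(m)}\sum_{\sigma\in\mathcal S(m,m')}\omega(\sigma)\,h^*_\e(\sigma,m)\,h_\e(\sigma,m').
\end{equation}

\begin{thm}\label{main}
For every bounded continuous $u_0$ and every compact $K\subset\Omega$,
\[
\lim_{\e\to0}\ \sup_{t\ge\varrho}\ \sup_{x\in K}\ \Big|u_\e(t,x)-\sum_{m\in\M}h_\e(x,m)\,(e^{t\fL_\e}u_0)(m)\Big|=0 .
\]
This remains true if the weights in \eqref{rates} are replaced by non-negative numbers that differ from them by $o(1)$.
\end{thm}

Let $\fL^{(1)}_\e$ be the generator with rates $k_\e(m,m')\mathbf 1\{\Theta(m,m')-U(m)=d^{(1)}\}$.

\begin{cor}\label{cor}
Let $x\in\mathcal D(m)$. If $1\prec t_\e\prec\theta^{(1)}_\e$, then $u_\e(t_\e,x)\to u_0(m)$. For $t>0$,
\[
u_\e(t\theta^{(1)}_\e,x)=(e^{t\fL^{(1)}_\e}u_0)(m)+o(1).
\]
Suppose that the weights converge along a sequence $\e\to0$. Then \eqref{lim} holds along it. Moreover, for every $D>0$ there is a semigroup $(p^D_t)_{t>0}$ of stochastic matrices such that $u_\e(te^{D/\e},x)\to(p^D_tu_0)(m)$ along the sequence.
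\end{cor}

\subsection*{Existence of the limit}

\begin{thm}\label{plane}
If $d=2$, the weights converge as $\e\to0$. In particular \eqref{lim} holds.
\end{thm}

\begin{thm}\label{counter}
Let $d\ge3$ and $\ell=0$. There are a potential $U\in C^\infty(\R^d)$ satisfying every hypothesis of \cite[Theorem 2.1]{LLS1} except {\rm(H)}, a minimum $m$, a function $u_0\in C_c^\infty(\R^d)$ and $\lambda_0>0$ such that
\[
u_\e(t\theta^{(1)}_\e,x)\longrightarrow\pm\tfrac12(1-e^{-\lambda_0t}),\qquad t>0,\ x\in\mathcal D(m),
\]
along the sequences $\e\to0$ on which $\sin\log\log\log(1/\e)=\pm1$.
\end{thm}

Call the drift \emph{non-resonant} if, at each critical point that is not a local extremum, $\nabla^2U+D\ell$ is diagonalizable over $\mathbb C$ and its eigenvalues satisfy no relation $\lambda_i=\sum_jn_j\lambda_j$ with integers $n_j\ge0$, $\sum_jn_j\ge2$. This puts no restriction on the connections between critical points.

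\begin{thm}\label{phase}
Let $U$ and $\ell$ be $C^\infty$, and let the drift be non-resonant. There are $k\ge0$, rationally independent numbers $\varpi_1,\dots,\varpi_k$ and a residual subset $\mathcal G$ of $\T=(\R/2\pi\mathbb Z)^k$ with the following property. For each $\vartheta\in\mathcal G$, the weights converge as
\[
\e\to0,\qquad\vartheta_\e:=(\varpi_j\log\e)_{j\le k}\to\vartheta .
\]
Denote by $\fL^\vartheta$ the corresponding limit of $\fL^{(1)}_\e$.
\begin{itemize}
\item[(a)] If the eigenvalues are real, for instance if $\ell=0$, then $k=0$ and \eqref{lim} holds.
\item[(b)] If $U$ and $\ell$ are real analytic, $\mathcal G$ can be taken of full Haar measure, and
\[
\lim_{N\to\infty}\frac1N\int_{e^{-2N}}^{e^{-N}}u_\e(t\theta^{(1)}_\e,x)\,\frac{d\e}\e=\int_\T(e^{t\fL^\vartheta}u_0)(m)\,d\vartheta,\qquad t>0,\ x\in\mathcal D(m),
\]
where $d\vartheta$ has total mass one.
\end{itemize}
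\end{thm}

\subsection*{Comments and remarks}
If $\Theta(m,m')-U(m)=d^{(1)}$, then $m$ is the only minimum in its valley of height $\Theta(m,m')$. Under (G), Lemma \ref{blow} then gives $h^*_\e(\sigma,m)\to1/2$. The diffusion started at $\sigma$ leaves a small ball close to the unstable manifold \cite{K}. So under (H), $h_\e(\sigma,m')$ tends to $1/2$ if an orbit joins $\sigma$ to $m'$, and to $0$ otherwise. Corollary \ref{cor} therefore contains \cite[Theorem 2.1]{LLS1}.

The phases in Theorem \ref{phase} cannot be omitted (Remark \ref{focus}). We make no claim about the phases outside $\mathcal G$. The Morse condition and \eqref{orth} are kept throughout.

\section{Hitting wells and local ergodicity}\label{s3}

This section collects the estimates on short time scales. Unless stated otherwise, they cover two cases at once. In the \emph{direct case}, $b=-\nabla U-\ell$, $V=0$ and $g_\e=h_\e(\cdot,m)$ for a fixed $m$. In the \emph{adjoint case}, $b=-\nabla U+\ell$, $V=\nabla\cdot\ell$, $g_\e=h^*_\e(\cdot,m)$, and $X,\LL$ stand for $X^*,\LL^*$. Let $\varphi_t$ be the flow of $b$, and let $I_t=\int_0^tV(X_s)\,ds$.

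Let $c\in\mathcal C$ and $\HH=\nabla^2U(c)$. Expanding \eqref{orth} at $c$ gives $\ell(c)=0$ and $D\ell(c)=\Sk\HH$ with $\Sk$ skew-symmetric. In particular $V(c)=0$, so $|b|+|V|\le C|\nabla U|$ on $\overline\Omega$. The matrices $\A=Db(c)=-(\mathbb I\pm\Sk)\HH$ of the two cases are similar, and $\HH\A+\A^{\mathsf T}\HH=-2\HH^2$. By the inertia theorem, $\A$ is hyperbolic and its unstable dimension is the index of $c$. Since $\frac d{dt}U(\varphi_t)=-|\nabla U|^2$, every forward orbit converges to a critical point. Finally, for $F\in C^2(\R)$,
\begin{equation}\label{FU}
\LL F(U)=\big(\e F''(U)-F'(U)\big)|\nabla U|^2+\e F'(U)\Delta U .
\end{equation}

\begin{lem}\label{hit}
Let $\mathcal N$ be a neighborhood of $\M$, with hitting time $\tau_{\mathcal N}$.
\begin{itemize}
\item[(a)] The probability of leaving a valley $\W\subset\Omega$ before time $\e^{-2}$ tends to $0$, uniformly over starting points in a compact subset of $\W$.
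\item[(b)] $\sup_{x\in\overline\Omega}\E_x[\tau_{\mathcal N}]\le C\log(1/\e)$.
\item[(c)] For each $\lambda>0$, $\sup_{x\in\overline\Omega}\E_x\exp\{\lambda\int_0^{2\varrho}|V(X_s)|\,ds\}\le C$.
\item[(d)] In the direct case, $\sup_{t\ge0}\PP_m[X_t\notin\mathcal N]\to0$ for each $m\in\M$.
\end{itemize}
\end{lem}

\begin{proof}
Near $\partial\Omega$ the Lyapunov functions below are increasing functions of $U$, so reflection only decreases them.

(a) Let $H$ be the height of $\W$. Take $\eta>0$ such that $U\le H-2\eta$ on the compact set and $[H-2\eta,H)$ contains no critical value. By \eqref{FU},
\begin{equation}\label{expU}
\LL e^{U/2\e}=\Big(\frac{\Delta U}2-\frac{|\nabla U|^2}{4\e}\Big)e^{U/2\e}.
\end{equation}
On $\{U\le H-\eta\}$ this is at most $Ce^{(H-2\eta)/2\e}$. Hence the level $H-\eta$ is reached before time $t$ with probability at most $(1+Ct)e^{-\eta/2\e}$.

(b) Near $c\in\mathcal C\setminus\M$, write the stable manifold as a $C^2$ graph $x^u=s(x^s)$ and put $w=x^u-s(x^s)$. Then $Dw\,b=(\A+o(1))w$ as $x\to c$. Let $Q_c=\|w\|^2$, for a Euclidean norm in which $\A$ expands the unstable space. Near $c$ we have $\LL Q_c\ge\gamma(Q_c+\e)$ with $\gamma>0$, and $|\nabla Q_c|^2\le CQ_c$. So for a large constant $K$,
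\[
\LL\log(K\e+Q_c)\ge\frac{\gamma(Q_c+\e)-CQ_c/K}{K\e+Q_c}\ge\frac\gamma{2K}.
\]
Take cut-offs $\chi_c\ge0$ with small supports, equal to $1$ near $c$, and set
\[
F=K'\log(1/\e)\,U-\sum_{c\in\mathcal C\setminus\M}\chi_c\log(K\e+Q_c)\ \ge0 .
\]
The terms of $\LL F$ containing derivatives of $\chi_c$ are $O(\log(1/\e))$, and they are supported away from $\mathcal C$. For large $K'$, \eqref{FU} and \eqref{growth} give $\LL F\le-\gamma/4K$ outside $\mathcal N$. As $F=O(\log(1/\e))$ on $\overline\Omega$, (b) follows.

(c) Only the adjoint case needs a proof. Define $f$ by $f(0)=0$ and
\[
f'(s)=\sum_{c\in\mathcal C}\big((s-U(c))^2+\e^2\big)^{-1/4}.
\]
Then $f$ is bounded on $[0,H_0]$ uniformly in $\e$, $f'\le C\e^{-1/2}$, and $\e|f''|\le f'/4$. On $\overline\Omega$ the Morse condition gives
\begin{equation}\label{loj}
\min_{c\in\mathcal C}|U-U(c)|\le C|\nabla U|^2 .
\end{equation}
Hence $|\nabla U|\le Cf'(U)|\nabla U|^2+\sqrt\e$. By \eqref{FU}, $F=e^{Kf(U)}$ satisfies $\LL F\le(-\frac K2f'(U)|\nabla U|^2+C\sqrt\e)F$. For large $K$ this gives $(\LL+\lambda|V|)F\le C\sqrt\e F$. Since $F$ is bounded above and below and $\sqrt\e\varrho\to0$, It\^o's formula yields (c).

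(d) By \eqref{expU} and \eqref{growth}, $\LL e^{U/2\e}\le-e^{U/2\e}+Ce^{(H_1+1)/2\e}$ on $\R^d$. Thus $\sup_t\PP_m[X_t\notin\Omega]\to0$. For $t\ge\varrho$, apply the Markov property at time $t-\varrho$, then (b), then (a) for small valleys around the minima. For $t\le\varrho$ use (a).
\end{proof}

Part (b) is the logarithmic bound anticipated in \cite[Remark 6.4]{LLS1}. By (a) and (b),
\begin{equation}\label{near}
\operatorname{dist}(X_\varrho,\M)\to0\quad\text{in probability, uniformly over }X_0\in\overline\Omega .
\end{equation}
Moreover, with high probability $\Psi(X_\varrho)$ is the first minimum whose small neighborhood is visited.

\begin{lem}\label{erg}
Let $X^x$ denote the process started at $x$, and let $K\subset\Omega$ be compact.
\begin{itemize}
\item[(a)] As $\e\to0$ and $x\to m'\in\M$, $d_{\rm TV}(X^x_\varrho,X^{m'}_\varrho)\to0$, and $\int_0^\varrho|V(X^x_s)|\,ds\to0$ in probability.
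\item[(b)] Uniformly in $x,y\in K$ and $t\le\varrho$,
\begin{gather}
g_\e(x)=\E_x[e^{I_t}g_\e(X_t)]+o(1),\label{markov}\\
|g_\e(x)-g_\e(y)|\le C|x-y|/\sqrt\e+o(1).\label{lip}
\end{gather}
\item[(c)] If $x_\e\to x_0\in\Omega$ and $\varphi_t(x_0)$ tends to a local minimum, then $g_\e(x_\e)$ converges.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{hit}(a) we may ignore paths that reach $\partial\Omega$, and treat $b$ as globally Lipschitz. The process $X^x_t+(1-t)(y-x)$, $t\le1$, starts at $y$, ends at $X^x_1$, and solves the same equation up to a drift of size $C|x-y|$. Girsanov's theorem and Pinsker's inequality give
\begin{equation}\label{tv}
d_{\rm TV}(X^x_1,X^y_1)\le C|x-y|/\sqrt\e+o(1).
\end{equation}

For a suitable scalar product, $\langle b(x)-b(y),x-y\rangle\le-\gamma\|x-y\|^2$ in a ball around $m'$. Started near $m'$, the process stays in this ball up to time $\varrho$ with high probability. Two copies driven by the same noise are then within $Ce^{-\gamma\varrho}\prec\sqrt\e$ at time $\varrho-1$, and \eqref{tv} gives the first claim of (a). Before the exit from the ball, the mean of $|X_t-m'|$ is at most $C(e^{-\gamma t}|x-m'|+\sqrt\e)$. This gives the second claim.

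By (a), \eqref{near} and Lemma \ref{hit}(a),(c), replacing $\varrho$ by $\varrho+t$ in \eqref{weights} changes $g_\e$ by $o(1)$. This is \eqref{markov}. For fixed $t$, $I_t-\int_0^tV(\varphi_sx)\,ds\to0$ in probability. So \eqref{lip} follows from \eqref{markov} with $t=1$ and \eqref{tv}. Part (c) follows from (a) and \eqref{markov} with $t$ large, because $\int_0^\infty V(\varphi_sx_0)\,ds$ converges.
\end{proof}

\subsection*{Regularity in time}
Consider the direct case, and let $M_\e(t)$ be the stochastic matrix with entries $\PP_m[\Psi(X_t)=m']$. If $f$ is bounded, and continuous at the points of $\M$, then
\[
\sup_{s\ge0}|\E_yf(X_s)-\E_mf(X_s)|\to0\qquad\text{as }\e\to0,\ y\to m .
\]
This follows from Lemma \ref{hit}(a) for $s\le\varrho$ and from Lemma \ref{erg}(a) for $s\ge\varrho$. With Lemma \ref{hit}(d) it gives, uniformly in $s,t\ge0$,
\begin{equation}\label{semi}
u_\e(t,m)=(M_\e(t)u_0)(m)+o(1),\qquad M_\e(t+s)=M_\e(t)M_\e(s)+o(1).
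\end{equation}
With \eqref{near} it gives $u_\e(t,x)=\sum_mh_\e(x,m)u_\e(t-\varrho,m)+o(1)$. Using this also at $x=m$, we obtain, uniformly in $t\ge\varrho$ and $x\in\overline\Omega$,
\begin{equation}\label{level}
u_\e(t,x)=\sum_mh_\e(x,m)\,u_\e(t,m)+o(1).
\end{equation}

\begin{lem}\label{compact}
Let $M_\e(t)$ be any $n\times n$ stochastic matrices satisfying the second relation in \eqref{semi}, and let $\theta_\e>0$. Every sequence $\e\to0$ has a subsequence along which $M_\e(t\theta_\e)$ converges for all $t>0$. The limit is a semigroup, continuous on $(0,\infty)$.
\end{lem}

\begin{proof}
Use the operator norm on $\ell^\infty$, and let $N=n!$. For a stochastic matrix $P$, the sequence $\|P^{(k+1)N}-P^{kN}\|$ is non-increasing in $k$. It tends to $0$, because all periods of $P$ divide $N$. By Dini's theorem, its maximum $\delta_k$ over all $P$ tends to $0$. If $0\le s\le t/k$ and $P=M_\e(s/N)$, then
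\[
\|M_\e(t+s)-M_\e(t)\|=\|M_\e(t-ks)(P^{(k+1)N}-P^{kN})\|+o(1)\le\delta_k+o(1).
\]
So $M_\e$ is asymptotically equicontinuous in $\log t$, and the Arzel\`a--Ascoli argument applies.
\end{proof}

\section{The flux through a gate}\label{s4}

The goal of this section is Proposition \ref{balance}, a balance law for the resolvent on each valley.

\subsection*{Around a saddle point}
Let $\sigma$ be a gate of the valleys $\W^+$ and $\W^-$, of height $H$. Let $e$ be the unit eigenvector of $\HH$, with eigenvalue $-\lambda<0$, that points into $\W^+$. Write $\mu=\mu_\sigma$, and let $v$ be a unit vector with $\A^{\mathsf T}v=\mu v$. In the direct case this reads
\begin{equation}\label{v}
(\mathbb I-\Sk)v=-\mu\HH^{-1}v,\qquad\text{whence}\qquad\mu\,v\cdot\HH^{-1}v=-1 .
\end{equation}
In the adjoint case $\Sk$ changes sign. It follows that $v_1:=v\cdot e\ne0$, and we choose $v_1>0$. Let $\Phi(z)$ be the standard normal distribution function evaluated at $\sqrt\mu\,v\cdot z$.

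\begin{lem}\label{blow}
Locally uniformly in $z$, $g_\e(\sigma+\sqrt\e z)=2g_\e(\sigma)\Phi(\pm z)+o(1)$ if $m\in\W^\pm$, and $g_\e(\sigma+\sqrt\e z)\to0$ if $m\notin\W^+\cup\W^-$. Moreover,
\begin{equation}\label{mass}
\sum_{m\in\W^\pm}h_\e(\sigma,m)\to\frac12,\qquad\liminf_{\e\to0}\sum_{m\in\W^\pm}h^*_\e(\sigma,m)>0 .
\end{equation}
Under {\rm(G)} the second sum also tends to $1/2$.
\end{lem}

\begin{proof}
By \eqref{lip}, along subsequences $g_\e(\sigma+\sqrt\e\,\cdot)$ converges locally uniformly to a bounded Lipschitz function $\psi$. By \eqref{markov}, $\psi(z)=\E_z\psi(Z_t)$, where $dZ=\A Z\,dt+\sqrt2\,dW$. Hence $|\psi(z)-\psi(z')|\le C|e^{t\A}(z-z')|$. This tends to $0$ as $t\to\infty$ when $z-z'$ lies in the stable space $v^\perp$. So $\psi(z)=F(v\cdot z)$ with $F''(s)+\mu sF'(s)=0$, that is, $\psi(z)=a^+\Phi(z)+a^-\Phi(-z)$.

Choose $\eta>0$ such that $[H-2\eta,H)$ contains no critical value. By \eqref{expU} and \eqref{loj}, $\LL e^{U/2\e}\le0$ on $\{H-\eta\le U\le H-K_0\e\}$ if $K_0$ is large. Started at $\sigma+K\sqrt\e\,e$, the process therefore reaches the level $H-K_0\e$ before $H-\eta$ with probability at most $Ce^{-\lambda K^2/4}$. By Lemma \ref{hit}(a), the same bound holds, up to $o(1)$, for the probability of leaving $\W^+$ before time $\varrho$. Letting $K\to\infty$ and using \eqref{near} and Lemma \ref{hit}(c), we get $a^+=0$ unless $m\in\W^+$. The same holds for $a^-$ and $\W^-$. As $\Phi(0)=1/2$, the first assertion follows.

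Summing it over $m$ and using $\sum_mh_\e(\cdot,m)=1$ gives the first limit in \eqref{mass}. The same argument, for $X^*$ with $V=0$, shows that $B=\{\Psi(X^*_\varrho)\in\W^\pm\}$ has probability $1/2+o(1)$. To conclude, use $\PP[B]^2\le\E[e^{I_\varrho};B]\,\E[e^{-I_\varrho}]$.
\end{proof}

Until the end of Section \ref{s5}, $X$, $\LL$ and $\Phi$ refer to the direct case, and the adjoint objects carry a star. Define
\[
\mathcal B(\psi^*,\psi)=\int_{e^\perp}e\cdot\big(\psi^*\nabla\psi-\psi\nabla\psi^*-\psi^*\psi\,\Sk\HH z\big)\,e^{-z\cdot\HH z/2}\,dz .
\]

\begin{lem}\label{gauss}
If $\psi^*=a^+\Phi^*+a^-(1-\Phi^*)$ and $\psi=f^+\Phi+f^-(1-\Phi)$, then
\[
\mathcal B(\psi^*,\psi)=(2\pi)^{d/2}\,\omega(\sigma)\,(a^-f^+-a^+f^-).
\]
\end{lem}

\begin{proof}
The derivative $e\cdot\Sk\nabla$ is tangent to $e^\perp$. Integrating by parts,
\[
\mathcal B(1,\Phi)=\int_{e^\perp}e\cdot(\mathbb I-\Sk)\nabla\Phi\;e^{-z\cdot\HH z/2}\,dz .
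\]
Let $\HH'$ and $v'$ be the parts of $\HH$ and $v$ in $e^\perp$. By \eqref{v}, $e\cdot(\mathbb I-\Sk)v=\mu v_1/\lambda$, and
\[
\det(\HH'+\mu v'\otimes v')=(1+\mu v'\cdot\HH'^{-1}v')\det\HH'=\frac{\mu v_1^2}\lambda\det\HH' .
\]
The Gaussian integral now gives $\mathcal B(1,\Phi)=(2\pi)^{d/2}\omega(\sigma)$. Changing the sign of $\Sk$ gives $\mathcal B(\Phi^*,1)=-(2\pi)^{d/2}\omega(\sigma)$. The integrands of $\mathcal B(1,1)$ and $\mathcal B(\Phi^*-\frac12,\Phi-\frac12)$ are odd. The formula follows by bilinearity.
\end{proof}

\subsection*{Resolvent equation}
The diffusion $X$ reflected at $\partial\Omega$ has a positive invariant density. Write it as a multiple of $R_\e e^{-U/\e}$ with $\max R_\e=1$. Since $\ell$ is tangent to $\partial\Omega$,
\[
(\LL^*+\nabla\cdot\ell)R_\e=0\ \text{ in }\Omega,\qquad\partial_nR_\e=0\ \text{ on }\partial\Omega .
\]
Hence $R_\e(x)=\E_x[e^{I_\varrho}R_\e(X^*_\varrho)]$. By Lemmas \ref{erg}(a) and \ref{hit}(c), $R_\e(x)-R_\e(m)\to0$ as $\e\to0$, $x\to m$. Inserting this in the same identity and using \eqref{near},
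\begin{equation}\label{R}
R_\e(x)=\sum_mh^*_\e(x,m)R_\e(m)+o(1)\qquad\text{uniformly on }\overline\Omega .
\end{equation}
In particular $\max_mR_\e(m)$ is bounded away from $0$.

Put $t_*=e^{(H_0-1)/\e}$, and fix $\theta=\theta_\e$ with $\varrho\prec\theta=O(t_*)$. The function $\phi_\e=\int_0^\infty e^{-s}u_\e(s\theta,\cdot)\,ds$ is bounded and solves $\theta\LL\phi_\e=\phi_\e-u_0$. By \eqref{level},
\begin{equation}\label{phi}
\phi_\e(x)=\sum_mh_\e(x,m)\phi_\e(m)+o(1)\qquad\text{uniformly on }\overline\Omega .
\end{equation}

For a valley $\W$ and a gate $\sigma$ of $\W$, let $\W_\sigma$ be the valley on the other side. For functions $R,f$ on $\M$, put $f_{\sigma,\W}=2\sum_{m\in\W}h_\e(\sigma,m)f(m)$ and $R^*_{\sigma,\W}=2\sum_{m\in\W}h^*_\e(\sigma,m)R(m)$. Define
\[
J_\W(R,f)=\sum_\sigma\omega(\sigma)\big[R^*_{\sigma,\W}f_{\sigma,\W_\sigma}-R^*_{\sigma,\W_\sigma}f_{\sigma,\W}\big],\qquad
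N_\W(R,f)=\sum_m\nu(m)R(m)f(m).
\]
The first sum runs over the gates of $\W$. The second runs over the points of $\W$ where $U$ equals $U_\W:=\min_\W U$.

\begin{prop}\label{balance}
Let $\W$ be a valley of height $H$ with at least one gate. The pair $(R,f)=(R_\e,\phi_\e)$ satisfies
\begin{gather}
N_\W(R,f-u_0)+o(1)=\theta e^{-(H-U_\W)/\e}\,\big[J_\W(R,f)+o(1)\big],\label{b1}\\
J_\W(R,1)=o(1),\qquad N_\Omega(R,f-u_0)=o(1).\label{b2}
\end{gather}
\end{prop}

\begin{proof}
The equation for $R_\e$ and \eqref{orth} give
\begin{equation}\label{green}
e^{-U/\e}R_\e\LL\phi_\e=\nabla\cdot\big[e^{-U/\e}(\e R_\e\nabla\phi_\e-\e\phi_\e\nabla R_\e-R_\e\phi_\e\ell)\big].
\end{equation}
Apply the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} on the ball around $x$ of radius $\e/(\sqrt\e+\operatorname{dist}(x,\mathcal C))$, rescaled to unit size. It gives
\begin{equation}\label{grad}
\e|\nabla\phi_\e(x)|,\ \e|\nabla R_\e(x)|\ \le\ C\big(\sqrt\e+\operatorname{dist}(x,\mathcal C)\big),
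\end{equation}
on $\overline\Omega$ for $\phi_\e$ and on compact subsets of $\Omega$ for $R_\e$. It also shows that $\phi_\e(\sigma+\sqrt\e\,\cdot)$ and $R_\e(\sigma+\sqrt\e\,\cdot)$ are precompact in $C^1_{\rm loc}$.

At each gate of $\W$ take $\W^-=\W$. A small disc in $\sigma+e^\perp$ locally separates $\W$ from $\W_\sigma$, and on this disc $U\ge H+\gamma|x-\sigma|^2$. Cut $\{U<H+\eta\}$ along these discs, and let $D$ be the component containing $\W$. For small $\eta$ we have $D\cap\{U<H\}=\W$, and $\partial D$ consists of a neighborhood of each gate in its disc and of a part of $\{U=H+\eta\}$.

Integrate \eqref{green} over $D$. Since $R_\e$ and $\phi_\e$ are asymptotically continuous at the minima, Laplace's method shows that the left side gives
\[
\theta^{-1}(2\pi\e)^{d/2}e^{-U_\W/\e}\,[N_\W(R_\e,\phi_\e-u_0)+o(1)].
\]
On the right, the level set contributes $O(e^{-(H+\eta)/\e})$. On each disc put $x=\sigma+\sqrt\e z$. By \eqref{R}, \eqref{phi} and Lemma \ref{blow}, $R_\e$ and $\phi_\e$ have the form of Lemma \ref{gauss} up to $o(1)$ in $C^1_{\rm loc}$. The bound \eqref{grad} allows dominated convergence. So the right side gives $(2\pi\e)^{d/2}e^{-H/\e}[J_\W(R_\e,\phi_\e)+o(1)]$, which proves \eqref{b1}.

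With $1$ in place of $\phi_\e$ the left side vanishes, so $J_\W(R_\e,1)=o(1)$. For the last relation integrate \eqref{green} over $\Omega$. The boundary term is $O(e^{-H_0/\e})$, and $\theta e^{-H_0/\e}\prec\e^{d/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We show that the chain obeys the same balance laws, and that these laws determine the resolvent. For the chain we use only the subsequential limits of the weights, so the last assertion of the theorem is proved at the same time.

\begin{lem}\label{spread}
Let $\varnothing\ne A\subset\M$. Suppose that whenever all minima of a valley lie in $A$, every adjacent valley meets $A$. Then $A=\M$.
\end{lem}

\begin{proof}
Otherwise choose $m\in A$ and $m'\notin A$ minimizing $H=\Theta(m,m')$. By minimality, a valley of height $H$ that meets $A$ has all its minima in $A$. Following a chain of adjacent valleys from $m$ to $m'$, we get $m'\in A$, a contradiction.
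\end{proof}

\begin{prop}\label{res}
Let $f_\e=(1-\theta\fL_\e)^{-1}u_0$. Then $\phi_\e-f_\e\to0$ on $\M$.
\end{prop}

\begin{proof}
Let $r$ denote the rates \eqref{rates}. Let $\pi(m)=\widehat R_\e(m)\nu(m)e^{-U(m)/\e}$ be an invariant measure of the chain, with $\max\widehat R_\e=1$. By invariance,
\[
\sum_{m\in\W}\pi(m)\fL_\e f(m)=\sum_{m\in\W,\ m'\notin\W}\big[\pi(m)r(m,m')f(m')-\pi(m')r(m',m)f(m)\big].
\]
The gates that occur on the right have height at least $H$, and those of height $H$ are the gates of $\W$. So for bounded $f$ the right side equals $e^{-H/\e}[J_\W(\widehat R_\e,f)+o(1)]$. For $\W=\Omega$ it vanishes. Hence $(\widehat R_\e,f_\e)$ also satisfies \eqref{b1} and \eqref{b2}.

Pass to a subsequence along which the weights converge, and $R_\e$, $\widehat R_\e$, $\phi_\e-f_\e$ converge on $\M$ to $R$, $\widehat R$, $w$. From now on $J_\W$ is formed with the limiting weights.

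Let $Q\ge0$ satisfy $J_\W(Q,1)=0$ for all $\W$. If $Q$ vanishes at all minima of $\W$, then $Q^*_{\sigma,\W_\sigma}=0$ for every gate $\sigma$ of $\W$. By \eqref{mass}, $Q$ then has a zero in $\W_\sigma$. So by Lemma \ref{spread}, $Q$ is either positive or identically zero. This shows that $R$ and $\widehat R$ are positive. Taking $Q=R-a\widehat R$ with $a=\min R/\widehat R$, we get $R=a\widehat R$. Subtracting the balance laws therefore yields
\[
N_\W(R,w)+o(1)=\theta e^{-(H-U_\W)/\e}[J_\W(R,w)+o(1)],\qquad N_\Omega(R,w)=0 .
\]

Suppose that $\bar w=\max w>0$, and let $\W$ be a valley with a gate such that $w=\bar w$ at all its minima. Then $N_\W(R,w)>0$, and so
\[
0\le J_\W(R,w)=J_\W(R,w-\bar w)=\sum_\sigma\omega(\sigma)R^*_{\sigma,\W}\,(w-\bar w)_{\sigma,\W_\sigma}.
\]
Every term is non-positive, hence zero. By \eqref{mass}, $w$ takes the value $\bar w$ in each $\W_\sigma$. Lemma \ref{spread} gives $w\equiv\bar w$, which contradicts $N_\Omega(R,w)=0$. Thus $w\le0$, and in the same way $w\ge0$.
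\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{semi} and \eqref{level}, it suffices to prove that $M_\e(t_\e)-e^{t_\e\fL_\e}\to0$ for arbitrary times $t_\e$. We pass to subsequences freely. If $t_\e\le\e^{-2}$, both matrices tend to the identity.

Suppose that $\e^{-2}\le t_\e\le t_*$. By Lemma \ref{compact}, $M_\e(st_\e)$ and $e^{st_\e\fL_\e}$ converge to continuous functions of $s>0$. Proposition \ref{res}, with $\theta=t_\e/\lambda$ for each $\lambda>0$, shows that the two limits have the same Laplace transform. Hence they agree at $s=1$.

Finally let $t_\e\ge t_*$, and assume that the weights converge. Consider the graph of pairs $(m,m')$ with $\lim k_\e(m,m')>0$. It is strongly connected: by \eqref{mass}, Lemma \ref{spread} applies to the set of points reachable from any given point. The rates on this graph are at least $\gamma e^{-H_1/\e}$, and all rates are at most $1$. So all entries of $e^{\fL_\e}$ are at least $\gamma'e^{-nH_1/\e}$. Since $t_*e^{-nH_1/\e}\to\infty$, Doeblin's argument shows that the rows of $e^{t_*\fL_\e}$ agree up to $o(1)$. Multiplication on the left by a stochastic matrix changes such a matrix by $o(1)$. By \eqref{semi} and the previous case, both $M_\e(t_\e)$ and $e^{t_\e\fL_\e}$ equal $e^{t_*\fL_\e}+o(1)$.
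\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
After a fixed large time, the process started at $x$ is as close to $m$ as we wish, with high probability. By the estimate preceding \eqref{semi}, $u_\e(t_\e,x)-u_\e(t_\e,m)\to0$ whenever $t_\e\to\infty$. The previous proof then gives $u_\e(t_\e,x)=(e^{t_\e\fL_\e}u_0)(m)+o(1)$. Since $\theta^{(1)}_\e\fL_\e=\fL^{(1)}_\e+o(1)$, the assertions on the first scale follow.

If the weights converge, replace them by their limits in \eqref{rates}. The entries of $(\lambda-e^{D/\e}\fL_\e)^{-1}$ are then bounded ratios of finite sums of real exponentials in $1/\e$, so they converge. By Lemma \ref{compact} and uniqueness of Laplace transforms, the semigroups converge.
\end{proof}

\section{Exiting neighborhoods of unstable critical points}\label{s6}

The result of this section reduces convergence of $g_\e$ before a critical point to convergence after it. We return to the two cases of Section \ref{s3}. Limits are taken along a given sequence $\e\to0$, and $W^s,W^u$ denote stable and unstable manifolds.

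\begin{prop}\label{pass}
Let $c\in\mathcal C\setminus\M$ and $x_\e\to x_0\in W^s(c)\cap\Omega$. Suppose that for each large integer $j$ there are times $T_\e\to\infty$, $T_\e=O(\log(1/\e))$, with the following property. For almost every $v\in\R^d$ and all integers $l\ge l_0(v)$, the points
\[
y_\e(v)=\varphi_{T_\e-l}\big(\varphi_j(x_\e)+\sqrt\e\,v\big)
\]
converge to a point of $W^u(c)$, and $g_\e(y_\e(v)+\sqrt\e\,v')$ converges for almost every $v'\in\R^d$. Then $g_\e(x_\e)$ converges.
\end{prop}

\begin{proof}
By \eqref{lip}, convergence for almost every $v'$ implies convergence for every $v'$. Put $c=0$ and fix a small $r>0$. The constants $C$ below do not depend on $r,j,l$. We show that the oscillation of $g_\e(x_\e)$ as $\e\to0$ is at most $C\sqrt r$.

\smallskip\noindent\emph{Step 1: entrance.}
Take a large $j$ with $|\varphi_j(x_0)|\le r^2$, and write $\bar x_\e=\varphi_j(x_\e)$. Linearizing the equation on $[0,j]$ gives $X_j=\bar x_\e+\sqrt\e(G_0+o_{\PP}(1))$, where $G_0=\sqrt2\int_0^jD\varphi_{j-s}(\varphi_sx_0)\,dW_s$. The last unit of time bounds the covariance of $G_0$ from below, uniformly in $j$. By \eqref{markov} and \eqref{lip},
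\begin{equation}\label{step1}
g_\e(x_\e)=\kappa_j\,\E g_\e(\bar x_\e+\sqrt\e G_0)+o(1),\qquad\kappa_j=e^{\int_0^jV(\varphi_sx_0)\,ds}\le C .
\end{equation}
Restart the diffusion at $\bar x_\e+\sqrt\e G_0$, with a new Brownian motion $W$. Put $T=T_\e-l$, where $l$ will be chosen in Step 4.

\smallskip\noindent\emph{Step 2: shadowing.}
Let $\tilde b(x)=\A x+N(x)$ agree with $b$ on $B(0,r)$, with $\|DN\|\le Cr$ and $\|D^2N\|\le C$ on $\R^d$. Let $P_s,P_u$ be the projections on the stable and unstable spaces $E^s,E^u$. Put $\mathcal K(t)=e^{t\A}P_s$ for $t>0$ and $\mathcal K(t)=-e^{t\A}P_u$ for $t<0$, so that $\|\mathcal K(t)\|\le Ce^{-2\gamma|t|}$. Define
\[
z(t)=\sqrt2\int_0^T\mathcal K(t-s)\,dW_s,\qquad\Xi(t)=\int_0^Te^{-\gamma|t-s|}|z(s)|\,ds .
\]
Then $\E\Xi(t)\le C$ and $\E\|z\|_\infty\le CT$. For $(a,q)\in E^s\times E^u$, the equation
\[
Y(t)=e^{t\A}a+e^{(t-T)\A}q+\int_0^T\mathcal K(t-s)N(Y(s))\,ds
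\]
has a unique solution, by contraction, and $\int_0^T|Y|\le C(|a|+|q|)$. This solution is the orbit of $\tilde b$ with $P_sY(0)=a$ and $P_uY(T)=q$. Adding $\sqrt\e z(t)$ to the right side, we obtain the path $\widetilde Y$ of the diffusion with drift $\tilde b$ that has the same boundary data. Subtracting the two equations and iterating, we get, uniformly in $(a,q)$,
\begin{equation}\label{shadow}
|\widetilde Y(t)-Y(t)-\sqrt\e z(t)|\le Cr\sqrt\e\,\Xi(t).
\end{equation}

\smallskip\noindent\emph{Step 3: the law of the shadowing orbit.}
The maps $(a,q)\mapsto Y(0)$ and $(a,q)\mapsto\widetilde Y(0)$ are $C^1$ diffeomorphisms, with inverses given by the flows. Let $\Lambda$ be the diffeomorphism $Y(0)\mapsto\widetilde Y(0)$, which depends on $W$ but not on $G_0$. We estimate its Jacobian.

Write $B(t)=D\tilde b(Y(t))$ in blocks. The solutions of $\dot\xi=B\xi$ that start in $E^u$ fill, at time $t$, the graph of a map $K(t):E^u\to E^s$, where
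\[
\dot K=B_{su}+B_{ss}K-KB_{uu}-KB_{us}K,\qquad K(0)=0 .
\]
This is an $O(r)$ perturbation of the exponentially stable equation $\dot K=\A K-K\A$. Hence $\|K\|\le1$, and $K$ is a Lipschitz function of $B$ in the supremum norm, uniformly in $T$. By Liouville's formula,
\[
\log\det\partial_q\big(P_uY(0)\big)=-\int_0^T\operatorname{tr}(B_{uu}+B_{us}K)\,dt .
\]
The same holds for $\widetilde Y$. By \eqref{shadow}, $\sup|\log\det D\Lambda|\le CT\sqrt\e\|z\|_\infty$, which tends to $0$ in probability.

Take $\widetilde Y(0)=\bar x_\e+\sqrt\e G_0$ and write $Y(0)=\bar x_\e+\sqrt\e\xi$. Let $p$ be the density of $G_0$. Given $W$, the density of $\xi$ at $v$ is $p\big(v+z(0)+O(r\Xi(0))\big)\det D\Lambda$. The lower bound on the covariance gives
\[
\int\sup_{|w|\le\delta}|p(v+w)-p(v)|\,dv\le C\delta,\qquad\delta\le1 .
\]
So the law of $(\xi,z(T))$ is within $Cr+o(1)$, in total variation, of the law of $(G_0-z(0),z(T))$. The latter is Gaussian, and it converges in total variation to a non-degenerate Gaussian law $\mathbf G$ on $\R^d\times E^s$. This limit does not depend on $l$.

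\smallskip\noindent\emph{Step 4: conclusion.}
The limit of $y_\e(v)$ tends to $0$ as $l\to\infty$. Choose $l$ and a set $\mathcal A$ with $\mathbf G[v\in\mathcal A]\ge1-r$, on which the hypothesis holds for this $l$ and $|\lim y_\e(v)|\le r^2$. For $v\in\mathcal A$ and small $\e$, $U$ decreases by $O(r^4)$ along the orbit from $\bar x_\e+\sqrt\e v$ to $y_\e(v)$. Crossing $\{r/4\le|x|\le r/2\}$ would decrease $U$ by at least $r^2/C$. So this orbit stays in $B(0,r/2)$, and it is an orbit of $\tilde b$.

Consequently, outside an event of probability $Cr+o(1)$, the path $\widetilde Y$ stays in $B(0,r)$ and coincides with $X$, $|I_T|\le Cr$, and
\[
X_T=y_\e(\xi)+\sqrt\e\big(z(T)+O(r\Xi(T))\big).
\]
By \eqref{step1}, \eqref{markov}, \eqref{lip} and the $L^2$ bound on $e^{I_T}$,
\[
\Big|g_\e(x_\e)-\kappa_j\int_{v\in\mathcal A}g_\e\big(y_\e(v)+\sqrt\e v'\big)\,d\mathbf G(v,v')\Big|\le C\sqrt r+o(1).
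\]
The integral converges by dominated convergence. Since $r$ is arbitrary, the proof is complete.
\end{proof}

\section{Proofs of Theorems \ref{plane} and \ref{phase}}\label{s7}

In both theorems we prove that $g_\e(\sigma)$ converges for each gate $\sigma$, by applying Proposition \ref{pass} along the descent. Every critical point met after $c$ lies strictly below $c$, and none is a local maximum.

\subsection*{Proof of Theorem \ref{plane}}
By Hartman's theorem (see \cite{CS}), the flow of a $C^2$ planar field is $C^1$ conjugate to its linearization near a hyperbolic point. So near each saddle $c$ there are $C^1$ coordinates with $\dot\xi_c=\lambda_c\xi_c$, $\dot\eta_c=-\lambda'_c\eta_c$, where $\lambda_c,\lambda'_c>0$.

Call $x_\e$ \emph{tame at $c$} in either of two situations. The first is $x_\e\equiv c$, and then we put $\alpha=1/2$. In the second, $x_\e\to x_0\in(W^s(c)\cap\Omega)\setminus\{c\}$, and for some $\alpha\in(0,1/2]$ and all large $j$ the quantity $\e^{-\alpha}\xi_c(\varphi_jx_\e)$ has a finite limit, which is non-zero if $\alpha<1/2$. We prove by induction on $U(c)$ that $g_\e(x_\e)$ converges for every tame $x_\e$.

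For almost every $v$, $\e^{-\alpha}\xi_c(\varphi_jx_\e+\sqrt\e v)$ has a non-zero limit. Take $T_\e=(\alpha/\lambda_c)\log(1/\e)$. For large $l$, $y_\e(v)$ then converges to a point $y_0\in W^u(c)\setminus\{c\}$. In the first situation $\eta_c(y_\e(v))=o(\sqrt\e)$. In the second, $\eta_c(y_\e(v))$ is asymptotic to a non-zero multiple of $\e^{\alpha\lambda'_c/\lambda_c}$.

If $y_0$ lies in the basin of a minimum, $g_\e(y_\e(v)+\sqrt\e v')$ converges by Lemma \ref{erg}(c). Otherwise $y_0\in W^s(c')$ for a lower saddle $c'$. For large $j'$, the functions $\eta_c$ and $\xi_{c'}\circ\varphi_{j'}$ are $C^1$ submersions near $y_0$, and both vanish on the orbit of $y_0$. Their ratio therefore has a non-zero limit at $y_0$. So $y_\e(v)+\sqrt\e v'$ is tame at $c'$, and the induction hypothesis applies. Proposition \ref{pass} completes the induction. \qed

\subsection*{Proof of Theorem \ref{phase}}
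By Sternberg's theorem \cite{St}, a $C^\infty$ field is $C^\infty$ conjugate to its linearization near a non-resonant zero. So at each $c\in\mathcal C$ other than the extrema there is a chart $\chi$ with $\chi\circ\varphi_t=e^{t\A}\chi$. Let $\lambda_i$ be the eigenvalues of $\A$, and let $\chi_i$ be the components of $\chi$ in a complex eigenbasis. We take the chart domain of the form $\{\max_i|\chi_i|<r_0\}$.

An \emph{expansion} consists of a compact set $Z\subset\T\times\R^N$ and a finite sum
\[
x_\e(p)=\sum_{0\le\alpha\le1/2}\e^\alpha a_\alpha(p),\qquad p\in Z,
\]
with continuous coefficients. We construct a countable tree of expansions whose root is $Z=\T$, $x_\e=\sigma$. The torus is specified during the construction.

\smallskip\noindent\emph{The children of an expansion.}
Fix $c$ and integers $j,l\ge1$. Consider those $p\in Z$ for which $\varphi_j(a_0(p))$ lies on the local stable manifold of $c$. Taylor's formula gives a finite sum
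\begin{equation}\label{taylor}
\chi_i\big(\varphi_j(x_\e(p))+\sqrt\e v\big)=\sum_{0\le\alpha\le1}\e^\alpha P_{i,\alpha}(p,v)+o(\e).
\end{equation}
The coefficient $P_{i,\alpha}$ does not depend on $v$ if $\alpha<1/2$, and $P_{i,1/2}$ is a non-constant affine function of $v$. If $\operatorname{Re}\lambda_i>0$, then $P_{i,0}=0$. For these $i$, let $\alpha_i(p)\in(0,1/2]$ be the smallest $\alpha$ with $P_{i,\alpha}(p,\cdot)\not\equiv0$. Put
\[
\beta(p)=\min_{\operatorname{Re}\lambda_i>0}\alpha_i(p)/\operatorname{Re}\lambda_i .
\]

Restrict to a level set $\beta(p)=\beta$, and put $T_\e=\beta\log(1/\e)$. The linear flow for time $T_\e-l$ multiplies \eqref{taylor} by
\[
e^{-l\lambda_i}\;\e^{-\beta\operatorname{Re}\lambda_i}\;\e^{-\mathrm i\beta\operatorname{Im}\lambda_i}.
\]
We require the last factor to be a character of $\T$ evaluated at $\vartheta_\e$, and we regard it as a function of the $\T$-component of $p$. By the choice of $\beta$, no negative power of $\e$ appears, and the remainder is $o(\sqrt\e)$. The term of order zero is a vector $e^{-l\A}q(p,v)\in E^u$. For each $p$ it is non-zero for almost every $v$.

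Let $Z'$ be the set of $(p,v,v')$, with $p$ as above, for which this vector is non-zero and lies in the range of $\chi$. Applying Taylor's formula to $\chi^{-1}$, we obtain a finite sum $x'_\e$ with continuous coefficients on $Z'$ such that
\begin{equation}\label{child}
\varphi_{T_\e-l}\big(\varphi_j(x_\e(p))+\sqrt\e v\big)+\sqrt\e v'=x'_\e(p,v,v')+o(\sqrt\e).
\end{equation}
This holds when the $\T$-component of $p$ is $\vartheta_\e$, uniformly on compact subsets of $Z'$. The set $Z'$ is described by finitely many equations and strict inequalities between continuous functions, so it is a countable union of compact sets. These compact sets, with the sum $x'_\e$ and for all $c,j,l,\beta$, are the children.

The leading coefficient of a child lies in $W^u(c)\setminus\{c\}$, so the tree has depth at most $|\mathcal C|$. By induction, the exponents $\alpha$ and the numbers $\beta$ range over a finite set determined by the eigenvalues. Let $\varpi_1,\dots,\varpi_k$ be a basis of the additive group generated by all the numbers $\beta\operatorname{Im}\lambda_i$. This meets the requirement above, and $k=0$ if the eigenvalues are real.

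\smallskip\noindent\emph{Convergence.}
Let $Z_\vartheta$ be the slice of $Z$ over $\vartheta$, and let $|\cdot|$ denote Lebesgue measure. By compactness, $|Z_{\vartheta'}\setminus Z_\vartheta|\to0$ as $\vartheta'\to\vartheta$. So $|Z_\vartheta|$ is upper semicontinuous, and hence continuous on a residual set. At a point of continuity, $|Z_\vartheta\setminus Z_{\vartheta'}|\to0$ as well. Let $\mathcal G$ be the intersection of these residual sets over all nodes, all gates and both cases.

Let $\vartheta\in\mathcal G$. If $g_\e(\sigma)$ had no limit as $\e\to0$, $\vartheta_\e\to\vartheta$, it would have none along a sequence so sparse that $\sum|Z_\vartheta\setminus Z_{\vartheta_\e}|<\infty$ for every node. Fix such a sequence. By the Borel--Cantelli lemma, for almost every $w\in Z_\vartheta$ we have $(\vartheta_\e,w)\in Z$ eventually.

We claim that, for each node, $g_\e(x_\e(\vartheta_\e,w))$ converges for almost every $w\in Z_\vartheta$. We argue by induction from the leaves. The points $x_\e(\vartheta_\e,w)$ converge to $a_0(\vartheta,w)$. If this point lies in the basin of a minimum, use Lemma \ref{erg}(c). If it lies in $W^s(c)$, take any large $j$ and $\beta=\beta(\vartheta,w)$. For almost every $v$, all large $l$ and all $v'$, the point $(\vartheta,w,v,v')$ belongs to a child. By Fubini's theorem, the induction hypothesis, \eqref{child} and \eqref{lip}, the hypothesis of Proposition \ref{pass} holds for almost every such $w$. This proves the claim. At the root it says that $g_\e(\sigma)$ converges, which proves the first assertion and (a).

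\smallskip\noindent\emph{Analytic drifts.}
The chart $\chi$ need not be analytic, but each of its derivatives is analytic along the local stable manifold. To see this, let $\chi_K$ be its Taylor polynomial of degree $K$, and let $F_t=e^{-t\A}\chi_K\circ\varphi_t$. Then
\[
\chi-F_t=e^{-t\A}(\chi-\chi_K)\circ\varphi_t,\qquad\partial_tF_t=e^{-t\A}(D\chi_K\,b-\A\chi_K)\circ\varphi_t .
\]
Both brackets vanish to order $K+1$ at $c$, and the second is analytic. On the complex local stable manifold, $|\varphi_t-c|\le Ce^{-\gamma t}$, and the derivatives of $\varphi_t$ of order at most $s$ are $O(e^{C_st})$. For $K$ large, $D^sF_t$ therefore converges uniformly there, and at real points the limit is $D^s\chi$. Reversing time gives the same conclusion on the unstable manifold, and hence for the derivatives of $\chi^{-1}$ along $E^u$.

On a connected open set, an analytic function vanishes either identically or on a null set. By induction, each set $Z'$ is therefore, up to a null set, an open set on which the coefficients of $x'_\e$ are analytic. Discard these null sets, and choose the nodes to be products of closed intervals. For almost every $\vartheta$, the discarded sets have null slices, and each slice $Z_{\vartheta'}$ is constant for $\vartheta'$ near $\vartheta$. The convergence argument applies to these $\vartheta$, and we add them to $\mathcal G$.

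It remains to average. Let $\overline F(\vartheta)$ be the upper limit of $u_\e(t\theta^{(1)}_\e,x)$ as $\e\to0$, $\vartheta_\e\to\vartheta$. It is upper semicontinuous, and by Corollary \ref{cor} it equals $(e^{t\fL^\vartheta}u_0)(m)$ on $\mathcal G$. If $\psi>\overline F$ is continuous, compactness gives $u_\e(t\theta^{(1)}_\e,x)<\psi(\vartheta_\e)$ for small $\e$. By Weyl's equidistribution theorem, the upper limit of the averages in (b) is at most $\int\psi$, and hence at most $\int\overline F$. The lower bound is symmetric. \qed

\section{Proof of Theorem \ref{counter}}\label{s8}

It suffices to treat $d=3$, since adding the squares of further variables does not affect the first three coordinates. The descent from the gate will pass three critical points. The first displaces the trajectory by a small power of $\e$. The second has a resonance, which turns this displacement into one of order $(\log(1/\e))^{-1/2}$. At that distance a flat term in $U$ dominates the noise, and it decides on which side the third point is passed.

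\subsection*{The potential}
In coordinates $(x,y,z)$, let
\[
c_1=(0,0,-1),\quad c_2=(0,0,0),\quad c_3=(1,0,0),\quad m_1=(0,0,-2),\quad m_\pm=(1,0,\pm1).
\]
Let $\Gamma$ be the union of the segments $[c_1,m_1]$, $[c_1,c_2]$, $[c_2,c_3]$, $[c_3,m_\pm]$ and $\Gamma_0=[c_1,(0,2,-1)]$. Fix $\kappa\in(0,1]$. Near each of the six points, in coordinates centered there, let $U$ equal
\begin{gather*}
3+\tfrac12(x^2+\kappa y^2-z^2)\ \text{ at }c_1,\qquad 2+\tfrac12(-2x^2-y^2+z^2)\ \text{ at }c_2,\\
1+\tfrac12(x^2+y^2-z^2)\ \text{ at }c_3,\qquad\tfrac12(x^2+y^2+z^2)\ \text{ at }m_1,m_\pm .
\end{gather*}
Near $\Gamma_0$, write $\hat z=z+1$ and put $U=3+\frac12(x^2+\kappa y^2+a(y)\hat z^2)$. Here $a$ is smooth, $a=-1$ for $y\le1/4$, and $a=1$ for $y\ge1/2$.

Near each other segment, let $t$ be the coordinate along it and $n_1,n_2$ the other two. Interpolate between the endpoints by $U=U_0(t)+a_1(t)n_1^2+a_2(t)n_2^2$, with $U_0'\ne0$ on the open segment and with coefficients affine in $\kappa$. Then add to $U$ the terms
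\[
-\chi_1\,xy^2-\chi_2(x)\,z\,f(y),\qquad f(y)=e^{-1/|y|}\sin\log\log y^{-2},\quad f(0)=0 .
\]
Here $\chi_1$ is a radial cut-off with small support, equal to $1$ near $c_2$, and $\chi_2\ge0$ is a non-zero smooth function supported in $(1/3,2/3)$. The function $f$ is smooth and even near $0$. The added terms do not change $\nabla U$ on $\Gamma$.

There is $\Lambda\ge2$, independent of $\kappa$, with $\|\nabla^2U\|<\Lambda$ on $\Gamma$. Fix $\kappa=1/(10\Lambda)$. Extend $U$ from a neighborhood of $\Gamma$ to a smooth function equal to $x^2+y^2+z^2$ near infinity. A small perturbation, supported away from $\Gamma$ and from infinity, makes it a Morse function.

Finally we create a shallow well on $\Gamma_0$. Choose $\psi\in C_c^\infty(\R)$ such that $\kappa+\psi'$ has exactly two zeros, both simple. Add
\[
\delta\,\psi\big((y-1)/\delta\big)\,\chi_3(x^2+\hat z^2),
\]
where $\chi_3$ has small support and equals $1$ near $0$. For small $\delta$, the transverse gradient in the modified region vanishes only on $\Gamma_0$. So exactly two critical points appear: a saddle $\sigma$ and, at a larger value of $y$, a minimum $m$. The valley of height $U(\sigma)$ containing $m$ lies where $\chi_3=1$, and $\sigma$ is its only gate. Its depth is $O(\delta)$. The depths of the other minima are bounded below, since $U$ is unchanged near them. Thus, for small $\delta$, $m$ is the only minimum of depth $d^{(1)}$. Add a constant so that $\min U=0$.

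\subsection*{The descent}
Fix a small $r>0$. Let $\e\to0$ along a sequence with $\sin\log\log\log(1/\e)=\pm1$.

\begin{lem}\label{det}
Let $s>0$ be such that $L=\log(1/s)$ satisfies $\frac\kappa4\log\frac1\e\le L\le\kappa\log\frac1\e$. For small $\e$, the orbit of $-\nabla U$ from $(0,s,-1+r)$ stays within $o(1)$ of $\Gamma$, and it reaches any given neighborhood of $m_\pm$ by time $2L$.
\end{lem}

\begin{proof}
Along the route $U$ is even in $y$. Hence $\dot y=O(|y|)$, and at a fixed time $x$ is an even function of $s$ that vanishes at $s=0$. After a bounded time the orbit is in the cube $[-r,r]^3$, with $y\asymp s$ and $x=O(s^2)$. In this cube
\[
\dot x=2x+y^2,\qquad\dot y=y+2xy,\qquad\dot z=-z,
\]
and $w=x/y^2$ satisfies $\dot w=1-4xw$. After a further bounded time $w$ is between $1$ and a constant, and we restart the clock.

Now $\dot x\ge2x>0$, so $\int x\,dt\le r/2$ until the exit from the cube. Therefore $y\asymp se^t$, $w\asymp1+t$ and $x\asymp(1+t)s^2e^{2t}$. The orbit exits through $x=r$ at time $(1+o(1))L$, with
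\[
y\asymp L^{-1/2},\qquad|z|\le e^{-L/2}.
\]

It then reaches a neighborhood of $c_3$ in bounded time. During this time $y\asymp L^{-1/2}$, and $\dot z=k(t)z+\chi_2(x)f(y)$ with $k$ bounded. Since $\log\log y^{-2}=\log\log\log(1/\e)+o(1)$, we have $\pm f(y)\ge e^{-C\sqrt L}$. On arrival, therefore, $z=o(1)$ and $\pm z\ge e^{-C'\sqrt L}$. Near $c_3$ we have $\dot z=z$, so after a time $O(\sqrt L)$ the orbit leaves along $[c_3,m_\pm]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Start the diffusion at $\sigma$. In a thin tube around $\Gamma_0\cap\{y\ge1/2\}$ its coordinates are independent, and $x,\hat z$ are stable Ornstein--Uhlenbeck processes. Stop when $y$ reaches $1/2$ or comes close to its value at $m$. By Lemma \ref{hit}(b), with high probability this happens before time $\varrho$, and hence inside the tube. By the explicit scale function of $y$, each alternative has probability $1/2+o(1)$.

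In the first alternative, $x$ and $\hat z$ are $O_{\PP}(\sqrt\e)$ by independence. They remain so during the bounded time needed to reach the region around $c_1$ where the equation is linear. Restarting the clock there,
\[
\hat z_t=e^t\Big(\hat z_0+\sqrt{2\e}\int_0^te^{-s}\,dW_s\Big).
\]
So $|\hat z|$ reaches $r$ at time $\frac12\log(1/\e)+O_{\PP}(1)$. At that time, with high probability, $|x|\le\e^{2/5}$ and $y=e^{-L}$, where
\begin{equation}\label{L}
L=\tfrac\kappa2\log(1/\e)+O_{\PP}(1).
\end{equation}
Since $U$ is even in $\hat z$ along this part of the route, the two signs of $\hat z$ are asymptotically equally likely.

If $\hat z=-r$, the process goes to $m_1$. If $\hat z=r$, compare it with the orbit of Lemma \ref{det} up to time $2L\le2\kappa\log(1/\e)$. By Gronwall's inequality, with high probability their distance is at most $C\e^{2/5}e^{2\Lambda L}\le C\e^{1/5}$. So the process goes to $m_\pm$. We conclude that
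\[
h_\e(\sigma,\cdot)\to\tfrac12\delta_m+\tfrac14\delta_{m_1}+\tfrac14\delta_{m_\pm},\qquad h^*_\e(\sigma,m)\to\tfrac12 .
\]
Put $\lambda_0=\omega(\sigma)/\nu(m)$. The limit of $\fL^{(1)}_\e$ jumps from $m$ to each of $m_1$ and $m_\pm$ at rate $\lambda_0/2$, and it has no other jumps. Take $u_0(m_+)=1$, $u_0(m_-)=-1$, and $u_0=0$ at all other minima. Corollary \ref{cor} gives the result.
\end{proof}

\begin{rem}\label{focus}
A variant shows that phases do occur in Theorem \ref{phase}. Remove $c_3$ and the two added terms, and join $c_2$ directly to minima $m_\pm=(\pm1,0,0)$. Near $c_2$ take $U=2+\frac12(\sqrt2z^2-x^2-y^2)$ and $\ell=\varpi\chi_1\,(y,-x,0)$. Then \eqref{orth} and (G) hold, and $c_2$ is non-resonant. Small changes of the Hessians remove the resonances at the other critical points without affecting the argument; we keep the eigenvalues $-\kappa$ and $1$ at $c_1$, with $\kappa$ generic.

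Near $c_2$, $\zeta=x+\mathrm iy$ solves $\dot\zeta=(1+\mathrm i\varpi\chi_1)\zeta$. The exit angle is thus $\pi/2+\varpi L+O(\varpi)$. By \eqref{L}, for small $\varpi>0$ it lies with probability at least $0.9$ in a short arc centered at $\frac\pi2+\frac{\varpi\kappa}2\log\frac1\e$. Each of $m_\pm$ attracts an arc of exit directions that does not depend on $\varpi$. Hence $\limsup h_\e(\sigma,m_+)\ge0.9/4$, while $\liminf h_\e(\sigma,m_+)\le0.1/4$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} S. A. Almada Monter, Y. Bakhtin, Normal forms approach to diffusion near hyperbolic equilibria. Nonlinearity 24 (2011); arXiv:1006.3000.

\bibitem{B} Y. Bakhtin, Noisy heteroclinic networks. Probab. Theory Related Fields 150 (2011); arXiv:0712.3952.

\bibitem{BR} F. Bouchet, J. Reygner, Generalisation of the Eyring--Kramers transition rate formula to irreversible diffusion processes. Ann. Henri Poincar\'e 17 (2016); arXiv:1507.02104.

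\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, Metastability in reversible diffusion processes I. J. Eur. Math. Soc. 6 (2004).

\bibitem{CS} C. Chicone, R. Swanson, Linearization via the Lie derivative. Electron. J. Differential Equations, Monograph 02 (2000).

\bibitem{D} M. V. Day, Conditional exits for small noise diffusions with characteristic boundary. Ann. Probab. 20 (1992).

\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 2nd ed. Springer, 1998.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{K} Y. Kifer, The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point. Israel J. Math. 40 (1981).

\bibitem{LLS1} C. Landim, J. Lee, I. Seo, Metastability and time scales for parabolic equations with drift 1: the first time scale. arXiv:2309.05546.

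\bibitem{LLS2} C. Landim, J. Lee, I. Seo, Metastability and time scales for parabolic equations with drift 2: the general time scale. arXiv:2402.07695.

\bibitem{LMS} C. Landim, D. Marcondes, I. Seo, A resolvent approach to metastability. J. Eur. Math. Soc. 27 (2025).

\bibitem{LS} J. Lee, I. Seo, Non-reversible metastable diffusions with Gibbs invariant measure I: Eyring--Kramers formula. Probab. Theory Related Fields 182 (2022).

\bibitem{LMN} D. Le Peutrec, L. Michel, B. Nectoux, Eyring--Kramers formula for the mean exit time of non-Gibbsian elliptic processes: the non characteristic boundary case. arXiv:2509.17678.

\bibitem{N} B. Nectoux, The Eyring--Kramers formula for non-Gibbsian diffusions in a double-well potential. arXiv:2612.22087.

\bibitem{Sh} L. P. Shilnikov, On a Poincar\'e--Birkhoff problem. Math. USSR-Sb. 3 (1967).

\bibitem{St} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II. Amer. J. Math. 80 (1958).

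\end{thebibliography}

\end{document}
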